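# Heat smoothing at a linear rate for entropies, Orlicz integrals and large exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{P_t\}$ be the heat semigroup on the Hamming cube or the Ornstein–Uhlenbeck semigroup in Gauss space, and let $h$ be orthogonal to all polynomials of degree less than $d$. The heat smoothing problem of Mendel and Naor asks whether $P_th$ decays at a rate proportional to $d$, uniformly in the dimension. For the $L^p$-norm with $1<p<2$ this is false. We prove the linear rate for the $p$-entropy of $1+h$, for every $p>1$, when $1+h$ is a probability density. With no condition on the sign, we prove it for a class of Orlicz integrals whose growth need only slightly exceed that of all powers, and for the $L^p$-norm with $p\ge 80\log(3d+9)$. The $L^p$-norm with a fixed $p\in(2,\infty)$ is not covered.

**Contents.** 1. Introduction. 2. Tail spaces and squares. 3. Densities with prescribed moments. 4. A spectral cut-off. 5. Signed functions.

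## 1 Introduction

Functions without low frequencies appear in the theory of expanders, in coding theory and in the study of diffusion equations. In $L^2$ the heat semigroup damps them at a rate given by the spectral theorem. In other norms the projection onto low frequencies is badly behaved in high dimension, and much less is known. In this paper we obtain the same order of decay as in $L^2$ for several non-quadratic functionals.

Let $X=\{-1,1\}^n$ carry the uniform measure. The heat semigroup acts on the Walsh functions $\chi_S=\prod_{i\in S}x_i$ by $P_t\chi_S=e^{-t|S|}\chi_S$. The *tail space* $\mathcal T_d$ consists of the functions orthogonal to all $\chi_S$ with $|S|<d$. In Gauss space one uses the Ornstein–Uhlenbeck semigroup and the Hermite polynomials instead.

In their work on super-expanders, Mendel and Naor [14, Remark 5.5] raised the question whether
$$\|P_th\|_p\le e^{-c_p\,dt}\|h\|_p\qquad(h\in\mathcal T_d,\ t\ge0)\tag{1.1}$$
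with $c_p>0$ independent of $n$ and $d$. Their estimates have a higher power of $t$ in the exponent when $t$ is small. Heilman, Mossel and Oleszkiewicz [12] proved (1.1) for $d=1$, and its infinitesimal form for functions with values in $\{-1,0,1\}$. Eskenazis and Ivanisvili obtained further bounds from complex hypercontractivity [8], and proved the corresponding lower bound for the generator on the Gaussian line [9]. Recently Heilman and Ivanisvili [11] disproved (1.1) for $1<p<2$, on the cube and in Gauss space.

The same question arises for entropies. If $f$ is a probability density, then $f-1\in\mathcal T_d$ means that $f$ has the same moments of order less than $d$ as the reference measure. On the cube this is $(d-1)$-wise independence. Improvements of Beckner's inequality [4] under orthogonality conditions were studied by Arnold, Bartier and Dolbeault [1] and by Bartier, Blanchet, Dolbeault and Escobedo [3]. The latter paper treats moment conditions, with constants that depend on pointwise bounds for the density.

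We now describe our results. Section 2 sets up a framework that contains the cube, Gauss space, spheres and tori.

In Section 3 we show that the entropy form of (1.1) is true for all exponents, including those for which (1.1) fails. If $f\in L^p$ is a probability density with $f-1\in\mathcal T_d$, and $1<p<\infty$, then
$$\int(P_tf)^p-1\le e^{-2dt/p^*}\Big(\int f^p-1\Big),\qquad p^*=\max\Big\{p,\frac p{p-1}\Big\}.\tag{1.2}$$
No pointwise bounds are needed. The rate has the right order in $d$, and also in $p-1$ as $p\to1$.

Section 4 constructs a cut-off to low frequencies that puts little mass on small sets. In Section 5 we apply it to arbitrary $h\in\mathcal T_d$ and prove
$$\int\Phi(P_th)\le e^{-c_\Phi\,dt}\int\Phi(h).\tag{1.3}$$
Here $\Phi$ is any even function that is quadratic at the origin, is convex on a logarithmic scale, and satisfies
$$\int^\infty\frac{dx}{x\log\Phi(x)}<\infty.\tag{1.4}$$
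Examples are $\cosh x-1$ and $e^{x^2}-1$, as well as functions growing like $x^{(\log\log x)^{1+\delta}}$. The same argument gives, with an absolute constant $c>0$,
$$\|P_th\|_p\le e^{-c\,dt/p}\|h\|_p\qquad\text{for }p\ge80\log(3d+9).\tag{1.5}$$
For $\Phi(x)=|x|^p$ the integral in (1.4) diverges, though only like a double logarithm. We therefore do not settle (1.1) for fixed $p>2$.

All our proofs test $h$ against the *square* of a function of degree less than $d/2$. This device is classical in the theory of codes and designs, see Delsarte [7]. Its combination with an energy estimate is closest to the arguments of Friedman and Tillich [10] and of Navon and Samorodnitsky [15]. The cut-off combines Chebyshev polynomials of a Markov operator, as in Carne [6], with Ingham's construction of compactly supported functions [13]. The summation over levels in Section 5 is the usual truncation method, cf. [2].

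## 2 Tail spaces and squares

### 2.1 The setting

Let $(X,m)$ be a probability space. Let $P_t=e^{-tL}$ be a strongly continuous symmetric semigroup on $L^2(X,m)$ given by Markov kernels. All functions are real, all integrals are taken with respect to $m$, and $\|\cdot\|$ is the $L^2$-norm. We write $\mathcal E(u)=\|L^{1/2}u\|^2$, with the value $\infty$ outside the domain of $L^{1/2}$.

For $\lambda>0$ let $\Pi=\mathbf 1_{[0,\lambda)}(L)$, and let $V$ be the range of $\Pi$. Then $1\in V$, and
$$\mathcal E(u)\ge\lambda\|u-\Pi u\|^2=\lambda\big(\|u\|^2-\|\Pi u\|^2\big).\tag{2.1}$$

**Definition 2.1.** Let $\mathcal P$ be a finite-dimensional $P_t$-invariant subspace of $\bigcap_{r<\infty}L^r$ that contains $vw$ for all $v,w\in V$. The space
$$\mathcal T=\Big\{h\in\bigcup_{p>1}L^p:\ \int hu=0\ \text{ for all }u\in\mathcal P\Big\}$$
is called a *tail space of level $\lambda$*.

By symmetry, $P_t\mathcal T\subset\mathcal T$. Moreover,
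$$\int hv=0\quad\text{and}\quad\int hv^2=0\qquad(h\in\mathcal T,\ v\in V).\tag{2.2}$$
From now on $\mathcal T$ denotes such a space.

**Example 2.2.** On the cube and in Gauss space, let $\mathcal P$ consist of the polynomials of degree less than $d$. For $\lambda=d/2$, the space $V$ consists of those of degree less than $d/2$. Hence $\mathcal T_d$ is a tail space of level $d/2$. The same holds on any product of finite probability spaces, with the semigroup that resamples each coordinate at rate $1$.

**Example 2.3.** On the sphere $S^n$, with the same choice of $\mathcal P$, the level is $\frac d2(\frac d2+n-1)$. On the torus $\mathbb R^n/2\pi\mathbb Z^n$, the functions with spectrum in $\{|\xi|\ge R\}$ form a tail space of level $R^2/4$.

### 2.2 Approximation by squares

The following observation explains the use of squares. It gives an approximation in $L^1$ although $\Pi$ is controlled only in $L^2$.

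**Proposition 2.4.** *For every probability density $g$, the function $v=\Pi\sqrt g$ satisfies*
$$\|g-v^2\|_1\le2\sqrt{\mathcal E(\sqrt g)/\lambda}.$$

*Proof.* By the Cauchy–Schwarz inequality, $\|g-v^2\|_1\le\|\sqrt g-v\|\,\|\sqrt g+v\|$. The second factor is at most $2$, and the first is estimated by (2.1). ∎

## 3 Densities with prescribed moments

### 3.1 Power entropies

**Lemma 3.1.** *Let $w\ge0$ and $w-1\in\mathcal T$. If $g\in L^2$ vanishes on $\{w=0\}$, then*
$$\|\Pi g\|^2\le\int_{\{w>0\}}\frac{g^2}{w}.$$

*Proof.* Put $v=\Pi g$. By (2.2) we have $\int wv^2=\|v\|^2$. Therefore
$$\|v\|^2=\int gv\le\Big(\int_{\{w>0\}}\frac{g^2}w\Big)^{1/2}\|v\|.\qquad∎$$

**Theorem 3.2.** *Let $1<p<\infty$, and let $f\in L^p$ be a probability density with $f-1\in\mathcal T$.*

*(a) We have*
$$\mathcal E(f^{p/2})\ge\lambda\Big(\int f^p-\int f^{p-1}\Big)\ge\frac{\lambda}{\max\{1,p-1\}}\Big(\int f^p-1\Big).$$

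*(b) For all $t\ge0$,*
$$\int(P_tf)^p-1\le e^{-4\lambda t/p^*}\Big(\int f^p-1\Big).$$

With $\lambda=d/2$, part (b) is (1.2).

*Proof.* (a) Lemma 3.1 with $w=f$ and $g=f^{p/2}$ gives $\|\Pi f^{p/2}\|^2\le\int f^{p-1}$. The first inequality now follows from (2.1).

If $p\le2$, then $\int f^{p-1}\le1$ by Jensen's inequality. If $p>2$, put $y=\int f^p$ and $\theta=\frac{p-2}{p-1}$. Jensen's inequality for the measure $f\,dm$ gives
$$\int f^{p-1}\le y^\theta\le1+\theta(y-1).$$
This proves the second inequality in both cases.

(b) We use two classical facts. First, $\{P_t\}$ is analytic on $L^p$, see Stein [17]. Second, every non-negative $u$ in the $L^p$-domain of $L$ satisfies the Stroock–Varopoulos inequality [18]
$$\int u^{p-1}Lu\ge\frac{4(p-1)}{p^2}\,\mathcal E(u^{p/2}).$$
Put $f_t=P_tf$ and $y(t)=\int f_t^p$. Then $y$ is continuous on $[0,\infty)$, and for $t>0$
$$y'(t)\le-\frac{4(p-1)}p\,\mathcal E(f_t^{p/2}).\tag{3.1}$$
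Since $f_t-1\in\mathcal T$, part (a) yields $y'\le-\frac{4\lambda}{p^*}(y-1)$, and (b) follows by integration. ∎

### 3.2 Relative entropy

Write $\operatorname{Ent}f=\int f\log f$. The rate in Theorem 3.2 vanishes at $p=1$. At this endpoint the following additive estimate holds.

**Theorem 3.3.** *Let $f$ be a probability density with $f-1\in\mathcal T$. Then*
$$\mathcal E(\sqrt f)\ge\frac\lambda2\int\frac{(f-1)^2}{f+1}\ge\frac\lambda4\|f-1\|_1^2,\tag{3.2}$$
*and for all $t>0$*
$$\operatorname{Ent}f-\operatorname{Ent}P_tf\ge\lambda t\,\|P_tf-1\|_1^2.\tag{3.3}$$

In particular, a $(d-1)$-wise independent distribution on the cube is within $L^1$-distance $\varepsilon$ of uniform at time $2\operatorname{Ent}f/(\varepsilon^2d)$.

*Proof.* Apply Lemma 3.1 with $g=\sqrt f$ and $w=(1+f)/2$. Since $\int w=1$,
$$1-\|\Pi\sqrt f\|^2\ge\int\Big(\frac{1+f}2-\frac{2f}{1+f}\Big)=\frac12\int\frac{(f-1)^2}{f+1}.$$
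Now (3.2) follows from (2.1) and the Cauchy–Schwarz inequality.

Next, integrate (3.1) over $[0,t]$, divide by $p-1$ and let $p\downarrow1$. Since $f$ belongs to some $L^r$ with $r>1$, we have $f_s^{p/2}\to\sqrt{f_s}$ in $L^2$. Lower semicontinuity of $\mathcal E$ and Fatou's lemma give
$$\operatorname{Ent}f-\operatorname{Ent}f_t\ge4\int_0^t\mathcal E(\sqrt{f_s})\,ds.$$
We obtain (3.3) from (3.2), because $\|f_s-1\|_1$ is non-increasing in $s$. ∎

**Example 3.4.** On the cube take $f=1+\varepsilon\chi_S$ with $|S|=d$, and let $\varepsilon\to0$. Then $\int(P_tf)^p-1\sim\frac12p(p-1)\varepsilon^2e^{-2dt}$. Hence the rate in (1.2) cannot exceed $2d$.

**Example 3.5.** For large even $n$, the Gilbert–Varshamov bound provides a linear code $D\subset\mathbb F_2^n$ of dimension $n/2$ and minimum weight at least $d=\lceil n/10\rceil$. The function $f=\sum_{S\in D}\chi_S$ is the normalized indicator of a subgroup of measure $2^{-n/2}$, and $f-1\in\mathcal T_d$.

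Fix $t>0$ such that $(1-e^{-t})/2$ has binary entropy $1/4$. By subadditivity of Shannon entropy,
$$\operatorname{Ent}P_tf\ge\tfrac n4\log2=\tfrac12\operatorname{Ent}f.$$
Thus the relative entropy does not decay exponentially at any rate that tends to infinity with $d$.

Furthermore, $\int f^p=2^{(p-1)n/2}$, while Jensen's inequality gives $\int(P_tf)^p\ge2^{(p-1)n/4}$. Consequently
$$\int(P_tf)^p-1\ge\tfrac12e^{-2(p-1)d}\Big(\int f^p-1\Big),$$
so the order $(p-1)d$ in (1.2) is optimal as $p\to1$.

## 4 A spectral cut-off

The functions $f-1$ of Section 3 were bounded below. A general $h\in\mathcal T$ may take very negative values on small sets, and the test function $v^2$ must have little mass there. To achieve this we replace $\Pi$ by a smooth cut-off.

Put $P=P_{1/\lambda}$ and
$$Q(u)=\int u\,(u-Pu)=\frac12\iint\big(u(x)-u(y)\big)^2P(x,dy)\,dm(x).\tag{4.1}$$

**Definition 4.1.** Let $1\le k_0\le K\le\infty$. A non-decreasing sequence $(\omega_k)$, indexed by the integers $k_0\le k\le K$, is *admissible* if
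$$\omega_k\ge4k\ \text{ for all }k,\qquad\sum_k\frac1{\omega_k}\le\frac1{40}.$$

**Lemma 4.2.** *There is an absolute constant $A$ with the following property. For every admissible sequence and every function $0\le\psi\le1$, there is $v\in V$ with $\|v\|\le\|\psi\|$ such that*
$$\|\psi-v\|^2\le A^2Q(\psi),\tag{4.2}$$
*and, for $k_0\le k\le K$ and all measurable sets $B$,*
$$\int_Bv^2\le2A^2\Big(e^{\omega_k/2}\,m(B)+e^{2(k_0-k)}\|\psi\|^2\Big).\tag{4.3}$$

*Proof.* Put $\ell_k=5e/\omega_k$, so that $\sum\ell_k<1/2$. Take independent random variables, four uniform on $[-\frac18,\frac18]$ and one uniform on each $[-\ell_k,\ell_k]$. Let $\varphi$ be the density of their sum.

The function $\varphi$ is continuous, even and supported in $[-1,1]$. It is non-increasing on $[0,\infty)$, since convolution preserves symmetric unimodality. In particular, $\varphi(0)\ge1/2$.

Expand
$$\frac{\varphi(\theta)}{\varphi(0)}=\sum_{j\ge0}c_j\cos j\theta\qquad(|\theta|\le\pi).$$
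Then $|c_j|\le|\widehat\varphi(j)|$, where $\widehat\varphi(j)$ is a product of factors $\sin(\ell j)/(\ell j)$. With $b_0=1$ and $b_j=\min\{1,(8/j)^4\}$, we obtain
$$|c_j|\le b_j\ \text{ for all }j,\qquad|c_j|\le b_j\,e^{k_0-k}\ \text{ for }j\ge\omega_k/5.\tag{4.4}$$
Indeed, in the second case $\ell_ij\ge e$ for $k_0\le i\le k$. Set $A=\sum_j(1+j^2)b_j<\infty$.

Let $T_j$ be the Chebyshev polynomials, and define on $[-1,1]$
$$M(x)=\frac{\varphi(\arccos x)}{\varphi(0)}=\sum_jc_jT_j(x).$$
We have $0\le M\le1$ and $M(1)=1$, and $M$ vanishes on $[0,1/e]$ because $1/e<\cos1$. Hence $v=M(P)\psi$ belongs to $V$, and $\|v\|\le\|\psi\|$.

Since $|1-T_j(x)|\le j^2(1-x)$, we have $(1-M(x))^2\le A^2(1-x)$ on $[0,1]$. The spectral theorem gives (4.2).

The operator $T_j(P)$ has norm at most $1$ on $L^2$. By the recursion $T_{j+1}=2xT_j-T_{j-1}$, it has norm at most $3^j$ on $L^\infty$. Split the series $v=\sum c_jT_j(P)\psi$ as $v'+v''$, where $v'$ contains the terms with $j<\omega_k/5$. By (4.4),
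$$\|v'\|_\infty\le A\,3^{\omega_k/5},\qquad\|v''\|\le Ae^{k_0-k}\|\psi\|.$$
As $9^{1/5}<e^{1/2}$, this implies (4.3). ∎

## 5 Signed functions

### 5.1 An inequality at one level

Fix an admissible sequence, and write $h_\pm=\max\{\pm h,0\}$. If $K<\infty$, we shall assume that
$$\int_{\{|h|>e^{K+1}\}}|h|\,v^2\le\frac18\|v\|^2\qquad\text{for all }v\in V.\tag{5.1}$$
For $K=\infty$ this condition is empty. If $h$ satisfies (5.1), then so does $\pm h/a$ for every $a\ge1$.

**Proposition 5.1.** *Let $h\in\mathcal T\cap L^2$ satisfy (5.1), and let $a\ge1$. Suppose that $0\le\psi\le1$ and that $\psi$ vanishes on $\{h<a\}$. Then*
$$\|\psi\|^2\le C_0\,Q(\psi)+2^{-7}\sum_{k=k_0}^Ke^{\omega_k}m(B_k),\tag{5.2}$$
*where $B_k=\{ae^k<h_-\le ae^{k+1}\}$ and $C_0$ depends only on $k_0$.*

*Proof.* Replacing $h$ by $h/a$, we may assume that $a=1$. Take $v$ from Lemma 4.2. By (2.2),
$$\int h_-v^2=\int h_+v^2\ge\int_{\{\psi>0\}}v^2\ge\frac12\|\psi\|^2-\|\psi-v\|^2.\tag{5.3}$$

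Put $\delta=2^{-9}$, and choose $k_1\ge k_0$ such that $4A^2e^{2k_0+1-k_1}\le\delta$. We estimate the left-hand side of (5.3) on three sets that cover $\{h<0\}$.

On $\{0<h_-\le e^{k_1}\}$ we have $\psi=0$. This set therefore contributes at most $e^{k_1}\|\psi-v\|^2$.

For $k_1\le k\le K$, the estimate (4.3) and the inequality $\omega_k\ge4k$ give
$$\int_{B_k}h_-v^2\le2A^2e^{1-k}e^{\omega_k}m(B_k)+2A^2e^{2k_0+1-k}\|\psi\|^2.$$
So the union of these $B_k$ contributes at most $\delta\sum_ke^{\omega_k}m(B_k)+\delta\|\psi\|^2$.

Finally, by (5.1), the set $\{h_->e^{K+1}\}$ contributes at most $\frac18\|\psi\|^2$.

Inserting the three bounds into (5.3) and using (4.2), we get
$$\frac14\|\psi\|^2\le(1+e^{k_1})A^2Q(\psi)+\delta\sum_ke^{\omega_k}m(B_k).$$
This is (5.2). ∎

### 5.2 Summation over levels

Let $G:[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with $G(0)=0$ and $G(1)=1$. Put
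$$N(h)=\int G(|h|)^2,\qquad D(h)=Q(G(h_+))+Q(G(h_-)).$$

**Lemma 5.2.** *Assume that*
$$G(ae^k)\ge e^{\omega_k}G(a)\qquad(a\ge1,\ k_0\le k\le K).\tag{5.4}$$
*If $h\in\mathcal T\cap L^2$ satisfies (5.1) and $N(h)<\infty$, then*
$$\frac34N(h)\le16C_0\,D(h)+\int_{\{G(|h|)<2\}}G(|h|)^2.\tag{5.5}$$

*Proof.* For $j\ge0$ define $a_j\ge1$ by $G(a_j)=2^j$, and put
$$\psi_j=\min\big\{(2^{-j}G(h_+)-1)_+,\,1\big\}.$$
Then $\psi_j$ vanishes on $\{h<a_j\}$. It equals $1$ on $\{2^{j+1}\le G(h_+)<2^{j+2}\}$, whence
$$\int_{\{G(h_+)\ge2\}}G(h_+)^2\le16\sum_j4^j\|\psi_j\|^2.\tag{5.6}$$

The function $2^j\psi_j$ is the slice of $G(h_+)$ between the heights $2^j$ and $2^{j+1}$. The absolute increments of these slices between two points add up to at most the absolute increment of $G(h_+)$. By (4.1),
$$\sum_j4^jQ(\psi_j)\le Q(G(h_+)).$$

Apply Proposition 5.1 to $\psi_j$ with $a=a_j$. By (5.4), the sum in (5.2) is at most $2^{-j}\int_{\{h_->a_j\}}G(h_-)$. Furthermore,
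$$\sum_j2^j\int_{\{h_->a_j\}}G(h_-)\le2\int G(h_-)^2.$$
Hence (5.6) gives
$$\int_{\{G(h_+)\ge2\}}G(h_+)^2\le16C_0\,Q(G(h_+))+\frac14\int G(h_-)^2.$$
Adding the same inequality for $-h$ yields (5.5). ∎

**Lemma 5.3.** *Let $c>0$. Suppose that $D(h)\ge cN(h)$ for all $h\in\mathcal T$ with $N(h)<\infty$. Then*
$$N(P_th)\le e^{-2c\lambda t}N(h)\qquad(h\in\mathcal T,\ t\ge0).$$

*Proof.* We may assume that $N(h)<\infty$. Let $0<2\lambda\varepsilon\le1$. Since $1-e^{-sx}\ge s(1-e^{-x})$ for $0\le s\le1$ and $x\ge0$, the spectral theorem gives
$$\|P_\varepsilon u\|^2\le\|u\|^2-2\lambda\varepsilon\,Q(u).$$
The functions $x\mapsto G(x_\pm)$ are convex, so $G((P_\varepsilon h)_\pm)\le P_\varepsilon G(h_\pm)$. It follows that
$$N(P_\varepsilon h)\le N(h)-2\lambda\varepsilon D(h)\le e^{-2c\lambda\varepsilon}N(h).$$
As $P_\varepsilon h\in\mathcal T$, this estimate can be iterated. ∎

### 5.3 Orlicz integrals

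**Theorem 5.4.** *Let $\Phi$ be even and continuous on $\mathbb R$, and positive away from $0$. Assume that*

*(i) $\Phi(x)/x^2$ has a finite positive limit as $x\to0$;*

*(ii) $s\mapsto\log\Phi(e^s)$ is convex on $\mathbb R$;*

*(iii) the integral (1.4) converges.*

*Then there is $c>0$, depending only on $\Phi$, such that*
$$\int\Phi(P_th)\le e^{-c\lambda t}\int\Phi(h)\qquad(h\in\mathcal T,\ t\ge0).$$

With $\lambda=d/2$ this is (1.3). The linear dependence on $d$ is optimal, as one sees from $h=\varepsilon\chi_S$ with $|S|=d$ and $\varepsilon\to0$.

*Proof.* Normalize $\Phi(1)=1$. Put $G=\sqrt\Phi$ on $[0,\infty)$, and let
$$\omega(s)=\log G(e^s),\qquad\kappa=\lim_{x\to0+}G(x)/x.$$
The convex function $\omega(s)-s$ has a finite limit at $-\infty$, so it is non-decreasing. Thus the right derivative $G'(x)=\omega'(\log x)\,G(x)/x$ is non-decreasing and at least $\kappa$. In particular, $G$ is convex, and $N(h)<\infty$ implies $h\in L^2$.

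Put $\omega_k=\omega(k)$. By (iii) we have $\sum_k1/\omega_k<\infty$, and monotonicity then gives $\omega_k/k\to\infty$. So $(\omega_k)_{k\ge k_0}$ is admissible, with $K=\infty$, for some $k_0$ depending only on $\Phi$. Since $\omega$ is convex and $\omega(0)=0$, it is superadditive on $[0,\infty)$. This gives (5.4), and Lemma 5.2 applies.

It remains to estimate the last term in (5.5). If $G(x)<2$, then $G(x)\le2x$, so that term is at most $4\|h\|^2$. By (2.2) we have $\Pi h=0$, whence $Q(h)\ge(1-e^{-1})\|h\|^2$. Using (4.1) and $G'\ge\kappa$, we obtain
$$\|h\|^2\le2Q(h)\le4Q(h_+)+4Q(h_-)\le4\kappa^{-2}D(h).$$
Therefore $\frac34N(h)\le16(C_0+\kappa^{-2})D(h)$, and Lemma 5.3 completes the proof. ∎

**Example 5.5.** Condition (ii) holds for every even entire function with non-negative Taylor coefficients. So the theorem applies to $\cosh x-1$ and to $e^{x^2}-1$. For each $\delta>0$ it also applies to
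$$\Phi(x)=x^2\exp\Big(s\log^{1+\delta}(1+s)\Big),\qquad s=\max\{\log|x|,0\}.$$

### 5.4 Large exponents

For a power function the sequence $\omega_k$ is linear, and only finitely many of its terms can be used. The remaining levels are handled by the hypercontractive inequality of Bonami [5] and Nelson [16]. It states that a polynomial $v$ of degree at most $r$, on the cube or in Gauss space, satisfies $\|v\|_4\le3^{r/2}\|v\|_2$.

**Theorem 5.6.** *There is an absolute constant $c>0$ such that, on the cube and in Gauss space of any dimension,*
$$\|P_th\|_p\le e^{-c\,dt/p}\|h\|_p$$
*for all $d\ge1$, all $p\in[\,80\log(3d+9),\infty)$, all $h\in\mathcal T_d\cap L^p$ and all $t\ge0$.*

*Proof.* Take $G(x)=x^{p/2}$, $k_0=1$, $K=d+3$ and $\omega_k=pk/2$. Then (5.4) holds with equality. The sequence is admissible, since $p\ge8$ and
$$\sum_{k=1}^K\frac1{\omega_k}\le\frac2p\big(1+\log(d+3)\big)\le\frac1{40}.$$
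As $k_0=1$, the constant $C_0$ is absolute.

Both $N$ and $D$ are homogeneous of degree $p$, so we normalize $N(h)=\int|h|^p=8$. Then
$$\int_{\{|h|>e^{K+1}\}}h^2\le8e^{-(K+1)(p-2)}\le8e^{-2(d+4)}.$$
Every $v\in V$ has degree less than $d/2$, whence $\|v\|_4^2\le3^{d/2}\|v\|^2$. By the Cauchy–Schwarz inequality, the left-hand side of (5.1) is at most
$$\sqrt8\,e^{-(d+4)}\,3^{d/2}\|v\|^2\le\frac18\|v\|^2.$$

Lemma 5.2 therefore applies. The last term in (5.5) is at most $4=\frac12N(h)$, so that
$$N(h)\le64\,C_0\,D(h).$$
Lemma 5.3 with $\lambda=d/2$ gives the result, with $c=1/(64C_0)$. ∎
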